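\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Black hole spin near the threshold of scalar field collapse
at finite non-sphericity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We derive the scaling law for the angular momentum of a black hole
formed in near-critical collapse of a real massless scalar field,
without assuming that the initial data are almost spherical. We use
rotational covariance and the usual dynamical systems picture of
critical collapse. The exponent $\mu\simeq0.76$ of Garfinkle, Gundlach
and Mart\'\i n-Garc\'\i a survives, but the quasiperiodic fine
structure they predicted cancels identically. To leading order the
angular momentum lies along a fixed axis and is modulated by a single
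universal periodic function. We also obtain the corrections generated
by the slowly decaying quadrupole mode, a bound on the remainder, and
new exponents for data with a discrete rotation symmetry.

\end{abstract}

\maketitle


\section{Introduction}


Consider a smooth family of initial data for a self-gravitating real
massless scalar field that collapse for $p>p_*$ and disperse for
$p<p_*$. Close to the threshold $p_*$, the evolution is temporarily
attracted to a spherical, discretely self-similar (DSS) critical
solution, with period $\Delta\simeq3.44$ in the logarithm of scale.
The black hole mass behaves as \cite{Choptuik}
\begin{equation}
M\sim(p-p_*)^\gamma,\qquad \gamma\simeq0.374 .
\end{equation}
Here $1/\gamma$ is the growth rate of the only unstable mode of the
critical solution \cite{EC,KHA,G97}. The power law carries a universal
modulation of period $\Delta/2\gamma$ in $\ln(p-p_*)$ \cite{G97,HP}.

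The corresponding law for the angular momentum $\vec L$ was first
derived for a perfect fluid \cite{G98}, where it was later extended by
means of scaling functions \cite{G02} and tested numerically
\cite{BG}. For the scalar field, Mart\'\i n-Garc\'\i a and Gundlach
\cite{MG} found numerically that all non-spherical modes decay. The
slowest is a polar quadrupole, with complex exponent
$\lambda=-\kappa+i\omega$. Garfinkle, Gundlach and
Mart\'\i n-Garc\'\i a \cite{GGM} showed that $\vec L$ is of second
order in the deviation from spherical symmetry. For slightly
non-spherical data they predicted
\begin{equation}
\label{old}
\vec L\simeq\vec L_0[\ln(p-p_*)]\,(p-p_*)^\mu,\qquad
\mu=2\gamma(1+\kappa)\simeq0.76 .
\end{equation}
Their $\vec L_0$ is quasiperiodic, with fundamental angular frequency
$2\pi\gamma/\Delta\simeq0.68$ and sidebands offset by
$2\gamma\omega\simeq0.41$. It involves eight universal functions and
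24 family-dependent constants.

To our knowledge this is still the best available result. It cannot be
tested in axisymmetry, and the recent review \cite{review} lists it as
untested. The closest later work is that of Dias, Gundlach, Santos and
Way \cite{DGSW}, who observed a second-order mechanism in $4+1$ vacuum
collapse. They noted that their angular momentum density is
antisymmetric in the perturbations, so that two different modes are
needed. In their problem both modes have real Floquet multipliers.

In the present paper we replace (\ref{old}) by
\begin{equation}
\label{intro}
\vec L=l_0^2P^\mu\left\{F(\ln P)\,\vec S
+P^{\gamma\kappa}\re\left[G(\ln P)\,P^{-i\gamma\omega}\,C\right]\vec S
+\dots\right\}.
\end{equation}
Here $P\propto p-p_*$ and the length $l_0$ are the quantities that
already appear in the mass law. The matrix $C$ is the asymptotic
amplitude of the quadrupole mode, and $\vec S$ is a constant vector
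quadratic in $C$. The functions $F$ and $G$ are universal, with period
$\Delta/2\gamma$. There are three differences from (\ref{old}).

The first is that the leading term is periodic and has a fixed axis.
The sidebands in (\ref{old}) have zero amplitude for every family of
data. One function and three constants take the place of eight
functions and 24 constants.

The second is that the initial non-sphericity need not be small. We
require only that the critical data are attracted to the spherical
critical solution. This takes more than second-order perturbation
theory, because $\kappa$ is so small that higher powers of $C$ are
hardly suppressed. We determine which powers can occur and bound the
remainder. Quasiperiodicity can appear only from third order on, and
its offset there is $\gamma\omega$.

The third is that we find when the exponent changes. It jumps if
$\vec S=0$, and data with a $q$-fold rotation axis, $q\ge3$, have their
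own universal exponents.

Like all derivations of critical exponents for this system, ours
relies on a picture of phase space that has not been proved from the
Einstein equations. We state it as explicit assumptions and derive the
scaling law from them. The cancellation of the sidebands can be seen
without these assumptions. We do not compute $F$ or $G$. As in
\cite{GGM}, $\mu$ is the actual exponent, rather than a lower bound,
provided that the leading coefficient, here $F$, does not happen to
vanish identically.

We begin with the first-order perturbations. Next we write down the
second-order source of angular momentum and exhibit the cancellation,
and then extend it to selection rules at all orders. After reviewing
the phase space picture, we follow near-critical families through it.
Finally we obtain the scaling laws for generic and for symmetric data.


\section{First-order perturbations of the critical solution}


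Let $t$ be a retarded time that equals proper time at the center and
vanishes at the accumulation point of the echoes, and let $r$ be the
area radius. We define $x=-r/t$ and $\tau=-\ln(-t/l_0)$. Under
$\tau\to\tau+\Delta/2$ the metric of the critical solution is
multiplied by $e^{-\Delta}$, and the scalar field $\phi$ changes sign
\cite{G97}. If we undo the rescaling and the change of sign, a linear
mode with exponent $\lambda$ is multiplied by $e^{\lambda\Delta/2}$.
For the growing mode and the slowest quadrupole mode we write
\begin{equation}
\Lambda=e^{\Delta/2\gamma}\simeq100,\qquad
\nu=e^{\lambda\Delta/2},\qquad \rho=|\nu|=e^{-\kappa\Delta/2}.
\end{equation}
We use the values $\kappa\simeq0.017$ and $\omega\simeq0.55$ quoted in
\cite{GGM} from \cite{MG}.

The angular dependence of the quadrupole mode is
\begin{equation}
y=\sum_{m=-2}^2c_mY_{2m}=\sqrt{\frac{15}{8\pi}}\,C_{ij}n^in^j ,
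\end{equation}
where $n^i$ is the radial unit vector and $C=C_1+iC_2$, with $C_1$ and
$C_2$ real, symmetric and trace-free. (This matrix description is
familiar from Hopf bifurcation with spherical symmetry \cite{HRS}.)
The physical perturbation is the real part of the complex mode, so all
ten real components of $C$ are independent.

Let $\vec S$ be the expectation value of the angular momentum operator
$-i\vec x\times\nabla$ in the unnormalized state $y$. Then
\begin{equation}
\label{S}
S_z=\sum_m m|c_m|^2,\qquad
S_i=-2i\,\varepsilon_{ijk}(\bar CC)_{jk}
=2\,\varepsilon_{ijk}[C_1,C_2]_{jk}.
\end{equation}
The normalization can be checked on $y=Y_{22}$, for which
$C_{ij}=e_ie_j$ with $e=(1,i,0)/\sqrt2$. Note that $\vec S$ does not
depend on the phase of $C$.


\section{Second-order perturbations on null cones}
\label{second}


In \cite{GGM} the source of angular momentum was not calculated, but
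was modelled by a product of two first-order modes. On null cones it
can be found exactly in a few lines. We use the outgoing light cones of
a central geodesic, on which the metric has the Bondi--Sachs form
\begin{equation}
ds^2=-\frac Vr e^{2\beta}dt^2-2e^{2\beta}dt\,dr
+r^2h_{ab}(dx^a-U^adt)(dx^b-U^bdt).
\end{equation}
The area element of $h_{ab}$ is that of the unit sphere, $d\Omega$.
With $D_a$ the covariant derivative of $h_{ab}$, one of the Einstein
equations is [Eq.~(29) of \cite{MW}]
\begin{equation}
\label{Bondi}
\left(r^4e^{-2\beta}h_{ab}U^b{}_{,r}\right)_{,r}
=2r^4\left(r^{-2}D_a\beta\right)_{,r}
-r^2D^b(h_{ab,r})+16\pi r^2\phi_{,r}\phi_{,a}.
\end{equation}
With $\xi=\partial/\partial\varphi$, the angular momentum inside a
sphere of constant $t$ and $r$ is
\begin{equation}
J_z=-\frac1{16\pi}\oint r^4e^{-2\beta}h_{ab}\,\xi^aU^b{}_{,r}\,d\Omega .
\end{equation}
For slowly rotating Kerr, $U^\varphi=2L/r^3$, and this gives $J_z=L$.

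We contract (\ref{Bondi}) with $\xi^a$ and integrate over the sphere.
The term in $\beta$ drops out because $\xi$ preserves $d\Omega$. We
integrate the next term by parts, using
$2D_{(a}\xi_{b)}=h_{ab,\varphi}$. With a regular center we obtain
\begin{equation}
\label{exact}
J_z=-\int_0^r dr\,r^2\oint\left(\phi_{,r}\phi_{,\varphi}
+\frac1{32\pi}h^{ac}h^{bd}h_{ab,r}h_{cd,\varphi}\right)d\Omega .
\end{equation}

Now we expand around a spherical solution,
$\phi=\phi^{(0)}+\epsilon\phi^{(1)}+\epsilon^2\phi^{(2)}+\dots$, and
similarly for $h_{ab}$. The derivatives $\phi^{(0)}_{,\varphi}$,
$h^{(0)}_{ab,r}$ and $h^{(0)}_{ab,\varphi}$ vanish, and
$\phi^{(0)}_{,r}\phi^{(n)}_{,\varphi}$ integrates to zero. Hence
$J_z^{(1)}=0$, and $J_z^{(2)}$ is given by (\ref{exact}) with
first-order fields in all the differentiated factors.

For the quadrupole mode these fields are
\begin{equation}
\phi^{(1)}=\re\left[e^{\lambda\tau}f(x,\tau)\,y\right],\qquad
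h^{(1)}_{ab}=\re\left[e^{\lambda\tau}H(x,\tau)\,y_{ab}\right].
\end{equation}
Here $y_{ab}$ is the combination of orthonormal trace-free polar tensor
harmonics with the same coefficients $c_m$. Under
$\tau\to\tau+\Delta/2$, $f$ changes sign and $H$ is unchanged. Writing
$\psi=e^{\lambda\tau}f$, we have
\begin{equation}
\oint\phi^{(1)}_{,r}\phi^{(1)}_{,\varphi}\,d\Omega
=\frac12\re\left[\psi_{,r}\psi\oint y\,y_{,\varphi}\,d\Omega
+\bar\psi_{,r}\psi\oint\bar y\,y_{,\varphi}\,d\Omega\right].
\end{equation}
The first term is proportional to $e^{2i\omega\tau}$, and it is the
origin of the sidebands in (\ref{old}). But $2y\,y_{,\varphi}
=(y^2)_{,\varphi}$, so its angular integral is zero. The second angular
integral is $iS_z$. The tensor term behaves in the same way, and
therefore
\begin{equation}
\label{J2}
\vec J^{(2)}=-\frac12\,l_0^2\,e^{-2(1+\kappa)\tau}\,\vec S
\int_0^x\im\left(\bar ff_{,x}+\frac1{32\pi}\bar HH_{,x}\right)x^2dx .
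\end{equation}
The integral has period $\Delta/2$ in $\tau$ and is independent of the
initial data. The factor $e^{2i\omega\tau}$ has disappeared, and the
axis is the same at all $x$ and $\tau$.

We shall need two known facts about the final black hole. First, its
angular momentum vanishes to first order around any spherical collapse
with a regular center \cite{GGM}. Second, it vanishes exactly in
axisymmetry. In that case $R_{\mu\nu}\xi^\nu
=8\pi\phi_{,\mu}\phi_{,\varphi}=0$, so the Komar integral over the
horizon equals that over a contractible sphere in the initial data.


\section{Selection rules for higher-order perturbations}
\label{rules}


The cancellation is a consequence of rotational covariance alone. By a
covariant of type $(j,k)$ we mean a complex vector that is a polynomial
of degree $j$ in $C$ and $k$ in $\bar C$, homogeneous in each, and that
rotates as a vector when $C$ rotates as a tensor.

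Suppose that $\vec S=0$. By (\ref{S}), $C_1$ and $C_2$ commute, and so
have common principal axes. Rotations by $\pi$ about these three axes
leave $C$ invariant, and no non-zero vector is invariant under all
three. This is our first rule: \emph{all covariants vanish when
$\vec S=0$.}

In particular, all covariants vanish for real $C$. One of type $(j,0)$
is a holomorphic polynomial in the five independent components of $C$.
If it vanishes for all real values, it vanishes identically. The type
$(0,k)$ follows by conjugation. This is the second rule: \emph{a
non-zero covariant has $j\ge1$ and $k\ge1$.}

To list the lowest types, let $D_l$ be the representation of spin $l$.
Type $(1,1)$ corresponds to $D_2\otimes D_2$, which contains $D_1$
once. Type $(2,1)$ corresponds to
\begin{equation}
({\rm Sym}^2D_2)\otimes D_2=(D_0\oplus D_2\oplus D_4)\otimes D_2 ,
\end{equation}
which also contains $D_1$ once. The product $C\vec S$ is of this type,
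and it is non-zero if, for example, exactly $c_0$ and $c_2$ are
non-zero. This is the third rule: \emph{covariants of types $(1,1)$ and
$(2,1)$ are multiples of $\vec S$ and $C\vec S$ respectively.}

At quadratic order the same holds for a mode with any $l\ge1$. The
product $D_l\otimes D_l$ contains $D_1$ once, in its antisymmetric
part. Hence there is no covariant of type $(2,0)$, and the only one of
type $(1,1)$ has $z$-component proportional to $\sum m|c_m|^2$.

These rules do not depend on the spherical background. They therefore
apply not only during the echoing phase, as (\ref{J2}) does, but also
to the angular momentum of the final black hole.


\section{Review of the phase space picture}
\label{picture}


We use the renormalization group description of critical collapse
\cite{KHA,G97,review}. A state $u$ is a data set close to the critical
solution, taken at a fixed phase of the echoing and measured in the
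current unit of length. Gauge modes are removed by fixing the center,
the rest frame and the additive constant in $\phi$, in a way that
respects rotations. The map $R$ evolves a state through half an echo,
reverses the sign of $\phi$, and reduces the unit of length by the
factor $e^{-\Delta/2}$. After $n$ steps that unit is
$l_0e^{-n\Delta/2}$. Vectors are referred to the axes carried along in
this process. We make three assumptions.

(A1) The states form an open set in a Banach space $X$, on which
rotations act continuously by linear isometries. The map $R$ is smooth
and commutes with rotations. The critical solution is the fixed point
$u=0$.

(A2) There is a number $\kappa'$, with $0<\kappa<\kappa'<1/\gamma$,
such that all other decaying modes decay at rates greater than
$\kappa'$. More precisely, let $\sigma=e^{-\kappa'\Delta/2}$ and
$A=DR(0)$. The spectrum of $A$ in $|\zeta|\ge\sigma$ consists of the
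simple eigenvalue $\Lambda$, with spherical eigenvector $e_0$, the
simple eigenvalue $1$, which rescales the critical solution, and the
pair $\nu\ne\bar\nu$, whose real spectral subspace is the space of
amplitudes $C$.

(A3) States near the half of the unstable manifold tangent to $+e_0$
form a Kerr black hole. Its mass ${\cal M}(u)$ and intrinsic angular
momentum $\vec{\cal L}(u)$, in the current unit of length, are smooth
and rotationally covariant functions of $u$.

Assumptions (A1) and (A3) express the regularity that is taken for
granted in perturbative calculations of critical exponents. Assumption
(A2) is the numerical finding of \cite{MG}, together with the
requirement that the decaying spherical modes also decay faster than
the quadrupole. We may take $\kappa'/\kappa$ not to be an integer, and
call its integer part $N$, so that
\begin{equation}
\label{N}
\rho^{N+1}<\sigma<\rho^N .
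\end{equation}

The states $u$ and $R(u)$ describe the same black hole. Together with
the first fact at the end of Sec.~\ref{second}, this gives
\begin{equation}
\label{Lprops}
\vec{\cal L}(R(u))=e^\Delta\vec{\cal L}(u),\qquad
\vec{\cal L}=0\ \text{ and }\ D\vec{\cal L}=0\
\text{ at spherical states}.
\end{equation}

We consider any smooth family $u(p)$ whose critical member is attracted
to the critical solution. By this we mean that, for a suitable choice
of $l_0$, the sequence $u_n=R^n(u(p_*))$ tends to zero exponentially. A
finite stretch of fully nonlinear evolution may precede the first step,
so the initial non-sphericity need not be small. Axisymmetric
simulations indicate that moderately non-spherical data are attracted,
while strongly non-spherical data may not be \cite{CHLP,B18,GBH}.


\section{Near-critical families of initial data}
\label{families}


We now find the state of a near-critical solution at the time when it
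leaves the critical solution. The method is to evolve the whole family
as a curve in $X$, magnifying the parameter by $\Lambda$ at each step.
It adapts the parameterization method for invariant manifolds
\cite{CFL}, and the outcome is an analogue of Wegner's corrections to
scaling \cite{Wegner}.

We first record a standard linear estimate. Let $B$ be a bounded
operator with no spectrum on the circle $|\zeta|=\eta$, and only
finitely many eigenvalues, of finite multiplicity, outside it. Suppose
that
\begin{equation}
x_{n+1}=Bx_n+f_n,\qquad x_n=O(\theta^n),\qquad f_n=O(\eta^n),
\qquad\eta<\theta .
\end{equation}
Let $\Pi_+$ and $\Pi_-$ be the spectral projections for the outside and
inside of the circle. The sequence
\begin{equation}
\sum_{i<n}B^{n-1-i}\Pi_-f_i-\sum_{i\ge n}B^{n-1-i}\Pi_+f_i
\end{equation}
obeys the same recursion as $x_n$ and is $O(\eta^n)$. The difference
between the two is a homogeneous solution that is $O(\theta^n)$.
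Therefore
\begin{equation}
\label{linear}
x_n=B^nc+O(\eta^n),
\end{equation}
where $c$ lies in the spectral subspace for $\eta<|\zeta|\le\theta$.

If $\|f_n\|\le{\rm const}\,\delta^n\|x_n\|$ with $\delta<1$, we can
iterate this estimate, taking $\eta$ close to $\theta\delta$. As long
as no eigenvalue has modulus in $(\eta,\theta]$, we have $c=0$ and can
replace $\theta$ by $\eta$. After finitely many steps we reach
(\ref{linear}) with $c$ belonging to the eigenvalues of largest modulus
not exceeding the original $\theta$, and with $\eta$ below that
modulus. We call this the iterated estimate.

Its first application is to
$v_n=\Lambda^{-n}\partial_pR^n(u(p))|_{p_*}$, which obeys
\begin{equation}
\label{uv}
u_{n+1}=R(u_n),\qquad v_{n+1}=\Lambda^{-1}DR(u_n)\,v_n .
\end{equation}
With $B=A/\Lambda$ we find that $v_n\to ae_0$ exponentially, for some
number $a$. As usual we assume that the family crosses the threshold
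transversally, $a\ne0$. From now on we use the parameter
\begin{equation}
P=a\,(p-p_*),
\end{equation}
in terms of which $v_n\to e_0$.

On a small interval $0\le z\le z_0$ we define the curves
\begin{equation}
\label{curves}
\Psi_n(z)=R^n\left(u|_{P=\Lambda^{-n}z}\right)=u_n+zv_n+z^2w_n(z).
\end{equation}
They obey $\Psi_{n+1}={\cal R}(\Psi_n)$, where
${\cal R}(\Psi)(z)=R(\Psi(z/\Lambda))$. We identify a curve with the
triple $(u,v,w)$, where $w$ is continuous and has the maximum norm. By
Taylor's formula, $\cal R$ is the smooth map given by (\ref{uv}) and
\begin{equation}
\label{w}
w_{n+1}(z)=\Lambda^{-2}\left\{DR(u_n)\,w_n(s)
+\int_0^1(1-\vartheta)\,D^2R(u_n+\vartheta sb_n)[b_n,b_n]\,
d\vartheta\right\},
\end{equation}
where $s=z/\Lambda$ and $b_n=v_n+sw_n(s)$.

To see that $w_n$ converges, we choose an equivalent invariant norm in
which $\|A\|=\Lambda$ and $\|e_0\|=1$, and numbers
$\Lambda^{-1}<\sigma_1<\sigma_2<\sigma$. From some $n_0$ on, $u_n$ is
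small, $\|v_n\|\le2$ and $\Lambda^{-2}\|DR(u_n)\|\le\sigma_1$. If
$\|w_n\|\le W$ and $z_0W\le1$, then $\|b_n\|\le3$. For small $z_0$ the
integral term in (\ref{w}) is then bounded by a constant $K$ that is
independent of $W$. We take $W$ larger than both $K/(1-\sigma_1)$ and
$\|w_{n_0}\|$, and then reduce $z_0$ until $z_0W\le1$. By induction all
$\Psi_n$ are defined, and $\|w_n\|\le W$ for $n\ge n_0$.

The integral depends on $w_n$ only through $sw_n$, so its derivative
with respect to $w_n$ is $O(z_0)$. After a further reduction of $z_0$,
(\ref{w}) is a contraction in $w_n$ with constant $\sigma_2$. Let $w_*$
be its fixed point for $u=0$ and $v=e_0$. Then
\begin{equation}
\|w_{n+1}-w_*\|\le\sigma_2\|w_n-w_*\|
+{\rm const}\left(\|u_n\|+\|v_n-e_0\|\right).
\end{equation}
Hence $\Psi_n$ converges exponentially to $\Psi_*(z)=ze_0+z^2w_*(z)$.
This curve parameterizes the unstable manifold, and by uniqueness it is
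spherical.

The derivative ${\cal A}=D{\cal R}(\Psi_*)$ is block triangular in
$(u,v,w)$. Its diagonal blocks are $A$, $A/\Lambda$, and an operator of
norm at most $\sigma_2$. Its spectrum in $|\zeta|\ge\sigma$ therefore
contains only $\Lambda$, $1$, $\nu$ and $\bar\nu$, all of finite
multiplicity. The pair $\nu,\bar\nu$ occurs only in the first block, so
its spectral subspace is again labelled by $C$. We write the elements
of this subspace as $\Phi_{10}(C)+\Phi_{01}(C)$, where $\Phi_{10}$ is
linear in $C$ and $\Phi_{01}$ is its conjugate. The nonlinear part of
$\cal R$ is at least quadratic in $\Psi_n-\Psi_*$, so the iterated
estimate applies, starting from some $\rho<\theta<1$. It gives
\begin{equation}
\label{defC}
\Psi_n=\Psi_*+\Phi_{10}(\nu^nC)+\Phi_{01}(\nu^nC)+O(\eta^n),
\qquad\eta<\rho .
\end{equation}
This defines the amplitude $C$ of a family, however non-spherical its
initial data are.

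To include higher powers of $C$, we construct a polynomial that obeys
\begin{equation}
\label{Phi}
{\cal R}(\Phi(C))=\Phi(\nu C)+O(|C|^{N+1}),\qquad
\Phi(C)=\Psi_*+\sum_{1\le j+k\le N}\Phi_{jk}(C),
\end{equation}
where $\Phi_{jk}$ has degree $j$ in $C$ and $k$ in $\bar C$. The linear
terms are already in place. For $j+k\ge2$, the condition is that
$(\nu^j\bar\nu^k-{\cal A})\Phi_{jk}$ equals a known expression in the
terms of lower degree. By (\ref{N}) we have
$\sigma<|\nu^j\bar\nu^k|<\rho$, and $\cal A$ has no spectrum in this
annulus. So each $\Phi_{jk}$ exists and is unique. Uniqueness implies
that $\Phi$ is real and rotationally covariant. It also implies that
reducing $z_0$ merely restricts $\Phi$ to the shorter interval. Thus
$\Phi$ does not depend on the family.

By (\ref{defC}), the difference $d_n=\Psi_n-\Phi(\nu^nC)$ is
$O(\theta^n)$ for some $\theta<\rho$. By (\ref{Phi}) and (\ref{N}),
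\begin{equation}
d_{n+1}={\cal A}\,d_n+O(\rho^n\|d_n\|)+O(\sigma^n).
\end{equation}
While $\theta>\sigma$, we apply (\ref{linear}) with
$\eta=\max(\theta\rho,\sigma)$. There is no spectrum in
$\eta\le|\zeta|\le\theta$, so $c=0$ each time. After finitely many
steps we arrive at
\begin{equation}
\label{exit}
\Psi_n(z)=\Phi(\nu^nC)(z)+O(\sigma^n),
\end{equation}
uniformly for $0\le z\le z_0$.


\section{Angular momentum scaling for generic initial data}
\label{generic}


For small $P>0$ we choose $n$ so that $z=\Lambda^nP$ lies in
$[z_0/\Lambda,z_0]$. The angular momentum of the black hole is then
exactly
\begin{equation}
\label{Lexact}
\vec L=l_0^2\,e^{-n\Delta}\,\vec{\cal L}(\Psi_n(z)).
\end{equation}
Both states in (\ref{exit}) lie within $O(\rho^n)$ of the spherical
state $\Psi_*(z)$. By (\ref{Lprops}), $D\vec{\cal L}=O(\rho^n)$ on the
segment between them. Replacing one by the other therefore changes
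$\vec{\cal L}$ by $O(\rho^n\sigma^n)$.

Next we expand in powers of $C$,
\begin{equation}
\vec{\cal L}(\Phi(C)(z))=\sum_{j+k\le N+1}\vec{\cal L}_{jk}(z;C)
+O(|C|^{N+2}).
\end{equation}
With $\nu^nC$ in place of $C$, the remainder is again
$O(\rho^n\sigma^n)$. Each $\vec{\cal L}_{jk}$ is a covariant of type
$(j,k)$, so by the second rule only $j,k\ge1$ occur.

To find the dependence on $z$, we apply $\vec{\cal L}$ to (\ref{Phi})
and use both parts of (\ref{Lprops}):
\begin{equation}
e^\Delta\vec{\cal L}(\Phi(C)(z/\Lambda))
=\vec{\cal L}(\Phi(\nu C)(z))+O(|C|^{N+2}).
\end{equation}
Comparing terms of the same type gives
\begin{equation}
\label{period}
\vec{\cal L}_{jk}(z;C)
=\Lambda^{\alpha_{jk}}\vec{\cal L}_{jk}(z/\Lambda;C),\qquad
\alpha_{jk}=\gamma\,(2-j\lambda-k\bar\lambda).
\end{equation}
Hence $\vec{\cal L}_{jk}=z^{\alpha_{jk}}\vec F_{jk}(\ln z;C)$, where
$\vec F_{jk}$ is universal and has period $\ln\Lambda=\Delta/2\gamma$.
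Because $e^{-n\Delta}\nu^{jn}\bar\nu^{kn}=\Lambda^{-n\alpha_{jk}}$, the
integer $n$ drops out of (\ref{Lexact}). We obtain our main result,
\begin{equation}
\label{main}
\vec L=l_0^2\sum_{\substack{j,k\ge1\\ j+k\le N+1}}
P^{\gamma[2+(j+k)\kappa]}\,e^{-i(j-k)\gamma\omega\ln P}\,
\vec F_{jk}(\ln P;C)
+O\left(P^{\gamma(2+\kappa+\kappa')}\right).
\end{equation}
Under (A1)--(A3), this holds as $P\to0_+$ for every transversal family
whose critical member is attracted to the critical solution. By the
third rule, its first two orders are
\begin{equation}
\label{two}
\vec L=l_0^2P^\mu\left\{F(\ln P)\,\vec S
+P^{\gamma\kappa}\re\left[G(\ln P)\,P^{-i\gamma\omega}\,C\right]\vec S
+O(P^{2\gamma\kappa})+O(P^{\gamma(\kappa'-\kappa)})\right\},
\end{equation}
with $F$ real and $G$ complex. The term in $G$ stands out from the last
error term if $\kappa'>2\kappa$.

The same steps apply to $\cal M$, except that $D{\cal M}$ need not
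vanish. As no scalar is linear in $C$, they give
\begin{equation}
M=l_0P^\gamma\left[F_M(\ln P)+O(P^{2\gamma\kappa})
+O(P^{\gamma\kappa'})\right],
\end{equation}
with $F_M>0$ of period $\Delta/2\gamma$. The dimensionless spin is
therefore
\begin{equation}
\label{spin}
\frac{\vec L}{M^2}=P^{2\gamma\kappa}
\left[\frac{F(\ln P)}{F_M(\ln P)^2}\,\vec S+o(1)\right].
\end{equation}
Its modulation is locked in phase to that of the mass. Once the mass
law has been fitted, the only free constants in (\ref{spin}) are the
three components of $\vec S$. The spin may reverse its sign, if $F$ has
zeros, but away from these its axis tends to that of $\vec S$. If
$\vec S=0$, the first rule removes the entire sum in (\ref{main}), and
the exponent jumps to at least $\gamma(2+\kappa+\kappa')$.

In some cases the axis can be read off from the initial data. Let their
quadrupole part be $\epsilon[f_1(r)Q_1+f_2(r)Q_2]_{ij}n^in^j$, with
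real symmetric trace-free $Q_1$ and $Q_2$. To lowest order, covariance
requires $C=\epsilon(a_1Q_1+a_2Q_2)$ with complex numbers $a_1$ and
$a_2$, and so
\begin{equation}
S_i=2\epsilon^2\im(\bar a_1a_2)\,\varepsilon_{ijk}[Q_1,Q_2]_{jk}.
\end{equation}
The axis is set by the commutator, whatever the radial profiles.

We now insert numbers. At leading order the fine structure contains
only multiples of the angular frequency $4\pi\gamma/\Delta\simeq1.36$.
Neither the frequency $0.68$ nor the offset $0.41$ of (\ref{old}) is
present. An offset $(j-k)\gamma\omega$ requires at least $|j-k|+2$
powers of $C$. The first sidebands are thus of third order, with offset
$\gamma\omega\simeq0.21$. As $C\vec S$ is in general not parallel to
$\vec S$, they include a wobble of the spin axis. The offset $0.41$ can
enter $\vec L$ only at fourth order, although it is allowed in $M$ at
second order, through $\tr C^2$.

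The corrections die out very slowly, since $P^{\gamma\kappa}\simeq0.8$
even at $P=10^{-15}$. In a simulation the orders would have to be
separated by their frequencies, or by their dependence on $\epsilon$.
Where the leading term dominates, reducing $P$ by the factor $\Lambda$
multiplies $\vec L/M^2$ by $e^{-\kappa\Delta}\simeq0.94$, independently
of $F$ and of the family. Two black holes then determine $\kappa$,
which has been hard to extract from the oscillating mode itself
\cite{CHLP,B18,GBH}.


\section{Angular momentum scaling with a discrete rotation symmetry}


Suppose finally that the family is invariant under rotation by
$2\pi/q$ about the $z$-axis, with $q\ge3$. Then $L_x=L_y=0$. Only the
$m=0$ part of the quadrupole survives, so that $\vec S=0$. This part
still dominates the non-sphericity, and its powers can outlast the
non-axisymmetric modes. To show that they do not affect the exponent,
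we expand around axisymmetry.

Let $X'$ be the space of $q$-fold symmetric perturbations whose average
over rotations about the axis is zero. It contains only
$m=\pm q,\pm2q,\dots$, and hence only $l\ge q$. In analogy with (A2) we
assume that the spectrum of $A$ on $X'$ is led by one pair
$\nu_q\ne\bar\nu_q$, belonging to a single multiplet and separated in
modulus from the rest. We write
$\rho_q=|\nu_q|=e^{-\kappa_q\Delta/2}$.

We split $\Psi_n=\langle\Psi_n\rangle+\Psi_n'$ into its average over
rotations about the axis and the rest. Since
${\cal R}(\langle\Psi_n\rangle)$ is axisymmetric, $\Psi'_{n+1}$ is the
non-axisymmetric part of
${\cal R}(\Psi_n)-{\cal R}(\langle\Psi_n\rangle)$. With (\ref{defC})
this gives
\begin{equation}
\Psi'_{n+1}={\cal A}\,\Psi'_n+O(\rho^n\|\Psi'_n\|).
\end{equation}
On this subspace the second diagonal block of $\cal A$ has spectral
radius $\rho_q/\Lambda$. In a norm on $X'$ with $\|A\|\le2\rho_q$, the
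third block has norm at most $2\rho_q/\Lambda^2+O(z_0)$, which is less
than $\rho_q$ for small $z_0$. The iterated estimate then gives
\begin{equation}
\label{qmode}
\Psi'_n=\Phi_q(\nu_q^nc)+O(\eta^n),\qquad\eta<\rho_q .
\end{equation}
Here $\Phi_q(c)$ is the real mode of $\cal A$ with complex amplitudes
$c_m$, which obeys ${\cal A}\Phi_q(c)=\Phi_q(\nu_qc)$.

At an axisymmetric state ${\cal L}_z$ vanishes. Its derivative there is
invariant under rotations about the axis, and so annihilates $X'$.
Therefore
\begin{equation}
\label{qquad}
{\cal L}_z(\Psi_n(z))
=\frac12D^2{\cal L}_z(\Psi_*(z))[\Psi'_n(z),\Psi'_n(z)]
+O(\rho^n\|\Psi'_n\|^2).
\end{equation}
By the quadratic selection rule for general $l$, the first term,
evaluated on $\Phi_q(c)$, is $g(z)\sum m|c_m|^2$ with a universal
function $g$. Differentiating the first equation of (\ref{Lprops})
twice along $\Phi_q(c)$, and using $D\vec{\cal L}=0$, gives
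$\rho_q^2\,g(z)=e^\Delta g(z/\Lambda)$. Inserting (\ref{qmode}) and
(\ref{qquad}) into (\ref{Lexact}), we obtain
\begin{equation}
\label{qlaw}
L_z=l_0^2P^{\mu_q}\left[F_q(\ln P)\sum_m m|c_m|^2+O(P^\delta)\right],
\qquad\mu_q=2\gamma(1+\kappa_q),
\end{equation}
for some $\delta>0$, where $F_q$ is universal and has period
$\Delta/2\gamma$.

The exponent $\mu_q$ is thus fixed by the slowest mode with $l\ge q$,
at any non-sphericity for which the critical solution remains the
attractor. The decay rates for the lowest values of $l$ are listed in
Table~I of \cite{MG}. Because $\kappa_q>\kappa'$, every $\mu_q$ is
larger than the generic value $\mu\simeq0.76$, while the mass exponent
$\gamma$ is the same for all these families.


\end{document}
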